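\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Generalized Stefan-Boltzmann law for interacting gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An ideal gas with zero chemical potential and a hybrid dispersion relation $\ep\sim\sum_j|k_j|^{\nu_j}$ obeys $u=\kappa p\propto T^{\kappa+1}$, with $\kappa=\sum_j1/\nu_j$. We prove that this law survives at low temperature in the presence of a short-range repulsion {\it of arbitrary strength}, in any dimension, for bosons and for fermions. The prefactor does not depend on the potential. For bosons it keeps its ideal value if and only if $\kappa\ge1$. For $\kappa<1$ it is a smaller universal constant, which we characterize by a variational formula. In this strongly interacting regime we obtain the whole equation of state as a function of $\mu/T$, and we allow attractive wells which do not bind. This establishes, for the pressure and the energy, the ``zero scale-factor universality'' predicted by the renormalization group.
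\end{abstract}

\section{Introduction}

The $T^4$ law of thermal radiation, inferred from experiment by J. Stefan in 1879, was explained five years later by L. Boltzmann. He needed only thermodynamics and the relation $u=3p$ between energy density and pressure, and any other linear relation can be treated in the same way~\cite{Lima}. G. Montambaux showed that many ideal gases with zero chemical potential are thereby described by a single correspondence~\cite{Montambaux},
\be \rho(\ep)\propto\ep^{\kappa-1}\ \Longleftrightarrow\ U=-\kappa\,\Omega\ \Longleftrightarrow\ U\propto T^{\kappa+1}\ , \label{source}\ee
between the density of states, the energy and the grand potential. If the dispersion relation has degree $\nu_j$ in direction $j$, then $\kappa=\sum_j1/\nu_j$.

Real particles interact. A potential $v$ introduces a length, and the proportionality between energy and pressure is lost~\cite{Mancarella}. Cooling does not always make this effect small: the dimensionless coupling is $T^{\kappa-1}\int v$, which {\it diverges} when $\kappa<1$.

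The renormalization group suggests what should happen. For a quadratic dispersion, the repulsion is irrelevant above two dimensions and flows to a fixed point below~\cite{Fisher,Kolomeisky}. Sachdev, Senthil and Shankar argued that observables are then functions of $\mu$, $T$ and the mass alone, a hypothesis which they called zero scale-factor universality~\cite{SSS}. Wu, Zhou and Wu extended this analysis, at one loop, to quartic dispersions~\cite{Wu}, which arise with spin-orbit coupling and in shaken lattices~\cite{Wu,Radic}.

The rigorous thermodynamic results known to us concern the quadratic dispersion. They include the free energy of dilute gases in three and two dimensions, together with its first interaction correction~\cite{Seiringer,Yin,DMS,Fermi}, the exact solutions in one dimension~\cite{Girardeau,YangYang}, and the one-dimensional ground state energy for general potentials~\cite{ARS}. For other dispersions, the closest work is that of Larson, Lundholm and Nam~\cite{LLN}. They proved that wave functions vanishing at coincident points obey a Lieb-Thirring inequality for $|k|^\nu$ exactly when $\nu>d$, that is $\kappa<1$. This bounds the energy up to a constant, but it does not give an equation of state.

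In this paper we prove that, for all hybrid dispersions, the interacting gas satisfies
\be p\simeq F(\mu/T)\,T^{\kappa+1}\ ,\qquad u\simeq\kappa\,p \qquad (T\to0)\ , \label{intro}\ee
where the function $F$ {\it does not depend on the potential}. We give a formula for $F$ and show that, for bosons, $F(0)$ departs from its ideal value exactly when $\kappa<1$. No perturbation expansion is used.

We proceed as follows. Section~\ref{sec.Ideal} recalls the ideal gas. The interacting model and the precise result are presented in section~\ref{sec.Int}, and the derivation in section~\ref{sec.Der}. Section~\ref{sec.Const} is devoted to the prefactor, and section~\ref{sec.Long} to the potentials for which the law fails. A table collects the main examples, and the technical inequalities are proved in the appendices.

\section{Ideal gas}
\label{sec.Ideal}

We set $\hbar=k_B=1$, $\beta=1/T$ and $\alpha=\beta\mu$. The particles move in $\mathbb R^d$ and have $q$ internal states, on which the energy does not depend. Given exponents $\nu_j>0$, we define for positions as well as for momenta
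\be D_tx=(t^{1/\nu_1}x_1,\dots,t^{1/\nu_d}x_d)\ ,\qquad [x]=\max_j|x_j|^{\nu_j}\ .\ee
Then $[D_tx]=t[x]$, and $D_t$ multiplies volumes by $t^\kappa$. A {\it hybrid spectrum} is a continuous function $\ep_0$, positive for $k\ne0$, with $\ep_0(D_tk)=t\,\ep_0(k)$. It lies between two multiples of $[k]$. Examples are $|k|^\nu$, $\sum_ja_j|k_j|^{\nu_j}$ and $(k_x^4+k_y^2)^{1/2}$.

Only the bottom of the band needs to have this form. We take a continuous dispersion relation $\ep$ such that
\be \lim_{k\to0}\ep(k)/\ep_0(k)=1\ ,\qquad \ep\ge c\,\ep_0 \label{disp}\ee
for some $c>0$, and such that for each $\eta>0$ there is a $C_\eta$ with
\be \ep(k+k')\le(1+\eta)\,\ep(k)+C_\eta\,\ep(k')\ . \label{slow}\ee
The function $\ep_0$ itself satisfies (\ref{slow}). Indeed it suffices to consider the compact set $\ep_0(k)+\ep_0(k')=1$, where one uses uniform continuity for small $k'$ and a large $C_\eta$ otherwise. One may also add to $\ep_0$ positive terms $b|k_j|^\nu$ with $\nu>\nu_j$.

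In thermal units the dispersion becomes $\ep_\beta(k)=\beta\,\ep(D_{1/\beta}k)$. It satisfies (\ref{disp},\ref{slow}) with the same constants and tends pointwise to $\ep_0$. It is bounded on the unit ball uniformly in $\beta\ge1$, and (\ref{slow}) gives $\ep_\beta(2k)\le C\ep_\beta(k)$. Therefore all the $\ep_\beta$, $\beta\ge1$, are bounded by one polynomial.

The ideal gas with spectrum $\ep_0$ has $BE^\kappa$ states per unit volume below the energy $E$. Its pressure is $F_0(\alpha)T^{\kappa+1}$, with
\be F_0(\alpha)=\mp q\int\frac{dk}{(2\pi)^d}\ln\big(1\mp e^{\alpha-\ep_0(k)}\big)=\pm B\,\Gamma(\kappa+1)\,\Li_{\kappa+1}(\pm e^\alpha)\ . \label{F0}\ee
The upper signs refer to bosons, for which $\alpha\le0$, and the lower signs to fermions.

\section{Interacting gas}
\label{sec.Int}

We now add an even, measurable pair potential $v=v_+-v_-$, with $v_\pm\ge0$. The energy of $n$ particles is the quadratic form
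\be H=K+W_+-W_-\ ,\quad K=\sum_i\ep(-i\nabla_i)\ ,\quad W_\pm=\sum_{i<j}v_\pm(x_i-x_j)\ee
on symmetric or antisymmetric wave functions. We write $K[\Psi]=\langle\Psi,K\Psi\rangle$, and $K_0$ for the kinetic energy built with $\ep_0$. We make two assumptions.
\medskip

$\bullet$ {\it Short-range repulsion.} The function $v_+$ is nonzero on a set of positive measure. It may take the value $+\infty$, and
\be R^{1-\kappa}\int_{[x]\ge R}v_+(x)\,dx\to0\qquad(R\to\infty)\ . \label{tail}\ee
For $\kappa\ge1$ this only means that $v_+$ is integrable at infinity.
\medskip

$\bullet$ {\it No binding.} The function $v_-$ is bounded and has bounded support. There is a $\theta<1$ such that, for all $n$,
\be W_-\le\theta\,(K+W_+)\ . \label{nobind}\ee
This is trivially true if $v\ge0$. It also holds for a hard core surrounded by a shallow well (Appendix~\ref{AppB}). Such potentials have been studied at $T=0$ for the ordinary Bose gas~\cite{Lee}.
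\medskip

In a box $\Lambda$ we keep the wave functions which vanish outside $\Lambda^n$. We set $Z=\Tr e^{-\beta H+\alpha N}$, $p=T\ln Z/|\Lambda|$ and $u=\langle H\rangle/|\Lambda|$. The limit of large cubes is always taken first. The notation $p\simeq AT^{\kappa+1}$ means that the upper and the lower infinite-volume limits of $p/T^{\kappa+1}$ both tend to $A$ as $T\to0$.

The change of variables $x\to D_\beta x$ turns $\beta H$ into the Hamiltonian with dispersion $\ep_\beta$ and potential
\be v_\beta(x)=\beta\,v(D_\beta x)\ . \ee
It also turns $p/T^{\kappa+1}$ into $\ln Z$ per unit volume. We denote the upper and lower infinite-volume limits of this quantity by $P^\pm_\beta(\alpha)$.

As $\beta\to\infty$ the potential $v_\beta$ becomes high and narrow. This suggests a gas of {\it impenetrable points}. Let $\mathcal D_n(\Lambda)$ be the space of smooth symmetric (or antisymmetric) functions whose support is a compact subset of $\Lambda^n$ avoiding all the sets $x_i=x_j$. Let $E^*_{n,1}\le E^*_{n,2}\le\dots$ be the min-max levels of $K_0$ on $\mathcal D_n(\Lambda)$. They are the eigenvalues of the Friedrichs extension, whose form domain is the closure $\overline{\mathcal D}_n(\Lambda)$ for the norm $(\|\Psi\|^2+K_0[\Psi])^{1/2}$. We define
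\be Z_*(\Lambda,\alpha)=1+\sum_{n\ge1}\sum_{m\ge1}e^{\alpha n-E^*_{n,m}}\ ,\qquad F(\alpha)=\sup_\Lambda\frac{\ln Z_*(\Lambda,\alpha)}{|\Lambda|}\ , \label{F}\ee
where the supremum runs over open rectangular boxes. The function $F$ is positive, convex and nondecreasing. It involves $\ep_0$, $q$ and the statistics, but not $v$.
\medskip

\noindent{\bf Main result.} {\it Assume (\ref{disp},\ref{slow}) and the two conditions on $v$. Fix $\alpha$, in one of the following cases:

(a) fermions with any $\kappa$, or bosons with $\kappa<1$, and any real $\alpha$;

(b) bosons with $\kappa\ge1$, and $\alpha<0$;

(c) bosons with $\kappa\ge1$, $\alpha=0$ and $v\ge0$.

\noindent Then $F(\alpha)$ is finite and
\be p\simeq F(\alpha)\,T^{\kappa+1}\ ,\qquad u\simeq\kappa\,F(\alpha)\,T^{\kappa+1}\ . \label{main}\ee
If $\kappa\ge1$, then $F=F_0$. For bosons with $\kappa<1$, one has $0<F(0)<F_0(0)$.}
\medskip

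In particular, the law holds at $\mu=0$ for every short-range repulsive potential, whatever the spectrum and the statistics.

\section{Derivation of the law}
\label{sec.Der}

In the next three subsections we use thermal units, so that $K$ and $W_\pm$ are built with $\ep_\beta$ and $v_{\pm,\beta}$. We rely on the Gibbs principle
\be \ln Z=\sup_\Gamma\big(S(\Gamma)-\langle H-\alpha N\rangle_\Gamma\big)\ , \label{Gibbs}\ee
where it is enough to take states of finite rank and finite energy which commute with $N$.

\subsection{Lower bound}

Fix a box $\Lambda$ and finitely many orthonormal functions $\Phi_a\in\mathcal D_{n_a}(\Lambda)$, including the vacuum. Give $\Phi_a$ a probability proportional to $e^{\alpha n_a-K_0[\Phi_a]}$, and let $Z_1$ be the sum of these weights. The supremum of $Z_1$ over such choices is $Z_*(\Lambda,\alpha)$.

We fill a large box with translates of $\Lambda$ and put an independent copy of this state in each. Entropies add. Kinetic energies also add, even for a nonlocal $\ep$, because the one-particle density matrix has no elements between different boxes. Moreover $K[\Phi_a]\to K_0[\Phi_a]$ by dominated convergence.

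The pair density $\rho_2(x,x')$ of this state is bounded. It vanishes for $[x-x']<r$, for some $r>0$, since the $\Phi_a$ vanish near the walls and near coincident points. The potential energy per unit volume is therefore at most
\be C\int_{[x]\ge r}v_{+,\beta}=C\beta^{1-\kappa}\int_{[x]\ge\beta r}v_+\ , \label{trial}\ee
which tends to zero by (\ref{tail}). Hence $\liminf_\beta P^-_\beta\ge\ln Z_1/|\Lambda|$, and
\be \liminf_{\beta\to\infty}P^-_\beta(\alpha)\ge F(\alpha)\ . \label{lower}\ee

\subsection{Division into cells}

For the upper bound we reduce the problem to one cell, whose size does not depend on $\beta$. We combine localization in Fock space~\cite{HLS} with an average over the position of the cells, as in~\cite{CLY}.

Let $\eta>0$ be so small that $\lambda=(1+\eta)/(1-3d\eta)$ is positive and $\lambda\theta<1$. In case (b) we also require $\alpha+\eta<0$. Choose a smooth real $\chi$, compactly supported in $(-\eta,1+\eta)^d$, with $\sum_{z\in\mathbb Z^d}\chi(x-z)^2=1$. For $y\in[0,1]^d$ set
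\be \chi_z(x)=\chi(D_{1/\ell}\,x-y-z)\ .\ee
Each $\chi_z$ is supported inside a translate of the box $\Lambda_\ell=D_\ell(-\eta,1+\eta)^d$, and there is one cell per volume $\ell^\kappa$.

The map $\psi\mapsto(\chi_z\psi)_z$ is an isometry. Its second quantization embeds the Fock space into a tensor product of Fock spaces, one for each cell. A state $\Gamma$ thus has marginals $\Gamma_z$, whose $j$-particle density matrices are those of $\Gamma$ multiplied on both sides by $\chi_z^{\otimes j}$. The entropy is subadditive, for bosons and for fermions (see \cite{HLS}, Appendix A):
\be S(\Gamma)\le\sum_zS(\Gamma_z)\ . \label{sub}\ee

We now compare the energies, denoting the average over $y$ by a bar. By Plancherel's formula, $\overline{\sum_z\chi_z\,\ep_\beta(-i\nabla)\,\chi_z}$ acts in momentum space as multiplication by
\be \int\ep_\beta(k+D_{1/\ell}k')\,|\hat\chi(k')|^2dk'\le(1+\eta)\,\ep_\beta(k)+\frac{C_\eta}{\ell}\int\ep_{\beta\ell}\,|\hat\chi|^2\ , \ee
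where $\int|\hat\chi|^2=1$ and we used (\ref{slow}). We fix $\ell$ large enough for the last term to be at most $\eta$ for all $\beta\ge1$.

The potential is multiplied by $g(x-x')=\overline{\sum_z\chi_z(x)^2\chi_z(x')^2}$. This function is continuous, with $0\le g\le1$ and $g(0)=\int\chi^4\ge1-2d\eta$. For large $\beta$ we thus have $g\ge1-3d\eta$ on the shrinking support of $v_{-,\beta}$. Collecting these bounds gives
\be \langle H-\alpha N\rangle_\Gamma\ge\overline{\sum_z\Big\langle\frac{G}{1+\eta}-(\alpha+\eta)N\Big\rangle_{\Gamma_z}}\ ,\qquad G=K+W_+-\lambda W_-\ . \label{cells}\ee

Let $Z'_\beta$ be the trace of $\exp\big(-G/(1+\eta)+(\alpha+\eta)N\big)$ for particles confined to the support of one $\chi_z$. We apply the Gibbs inequality to each $\Gamma_z$, and use (\ref{Gibbs},\ref{sub},\ref{cells}). The result is
\be P^+_\beta(\alpha)\le\ell^{-\kappa}\ln Z'_\beta\ . \label{loc}\ee
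By (\ref{disp}) and (\ref{nobind}), there is a $b>0$ independent of $n$ and $\beta$ such that
\be G\ge(1-\lambda\theta)(K+W_+)\ge b\,(K_0+W_+)\ . \label{coer}\ee

\subsection{Low temperature limit in one cell}

Let $E_{n,m}(\beta)$ be the levels of $G$ in the cell. We first show that
\be \liminf_{\beta\to\infty}E_{n,m}(\beta)\ge E^*_{n,m}(\Lambda_\ell)\ . \label{levels}\ee
The argument is of the type introduced by Mosco~\cite{Mosco}. Consider a sequence of wave functions $\Psi_\beta$ in the cell, with bounded norms and bounded $G[\Psi_\beta]$. By (\ref{coer}), $K_0[\Psi_\beta]$ and $W_+[\Psi_\beta]$ are bounded. Since the cell is bounded, a subsequence converges in $L^2$ to some $\Psi$.

The key point is that {\it any} repulsion, however weak, allows one to remove the close encounters at a bounded cost. Let $\phi$ be a smooth even function with compact support, $0\le\phi\le1$, equal to $1$ near the origin. Set
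\be \Theta_\beta=\prod_{i<j}\big(1-\phi(D_\beta(x_i-x_j))\big)\ .\ee
We prove in Appendix~\ref{AppB} that
\be K_0[\Theta_\beta\Psi_\beta]\le C_n\big(K_0[\Psi_\beta]+W_+[\Psi_\beta]\big)\ , \label{cut}\ee
with $C_n$ independent of $\beta$. The function $\Theta_\beta\Psi_\beta$ vanishes near the walls of $\Lambda_\ell$ and near coincident points. By mollification, it belongs to $\overline{\mathcal D}_n(\Lambda_\ell)$. These functions are bounded in the energy norm and converge to $\Psi$ in $L^2$, since $\Theta_\beta\to1$ almost everywhere. A closed subspace is weakly closed, so $\Psi\in\overline{\mathcal D}_n(\Lambda_\ell)$.

Next take $\Phi\in\mathcal D_n(\Lambda_\ell)$. The positivity of $G[\Psi_\beta-\Phi]$ reads
\be G[\Psi_\beta]\ge2\,\mathrm{Re}\,\langle\Psi_\beta,G\Phi\rangle-G[\Phi]\ .\ee
For large $\beta$ we have $W_-\Phi=0$. Also $W_+[\Phi]\to0$ as in (\ref{trial}), so $\langle\Psi_\beta,W_+\Phi\rangle\to0$ by the Schwarz inequality. Finally $K\Phi\to K_0\Phi$ in $L^2$. The right-hand side therefore tends to $2\,\mathrm{Re}\langle\Psi,K_0\Phi\rangle-K_0[\Phi]$. Letting $\Phi\to\Psi$ in the energy norm gives
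\be \liminf G[\Psi_\beta]\ge K_0[\Psi]\ . \label{lsc}\ee

Now follow a sequence of $\beta$ along which $E_{n,m}(\beta)$ tends to its lower limit, which we may suppose finite. Along a subsequence, the first $m$ eigenfunctions converge to $m$ orthonormal elements of $\overline{\mathcal D}_n(\Lambda_\ell)$. Applying (\ref{lsc}) to their linear combinations, we obtain (\ref{levels}) from the min-max principle.

To sum over $n$ and $m$ we need a bound which is uniform in $\beta$. For fermions, and in case (b), the inequality $G\ge bK_0$ bounds each term of $Z'_\beta$ by the corresponding term of a convergent ideal-gas sum.

For bosons with $\kappa<1$, the fugacity $e^{\alpha+\eta}$ may exceed $1$, and the repulsion must play the role of the Pauli principle. We prove in Appendix~\ref{AppB} that, for every $M$, there is a $C_M$ such that in the cell
\be K_0+W_+\ge Mn-C_M \label{excl}\ee
for all $n$ and all $\beta$ larger than some $\beta_M$. Using half of (\ref{coer}) for this purpose, we get
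\be \frac{G}{1+\eta}-(\alpha+\eta)\,n\ge\frac{b}{2(1+\eta)}K_0+n-C\ .\ee
The terms of $Z'_\beta$ are then bounded by those of an ideal Bose gas of fugacity $e^{-1}$, times a constant.

In cases (a) and (b), $Z'_\beta$ is thus bounded for large $\beta$, and (\ref{lower},\ref{loc}) show that $F$ is finite. By homogeneity, the numbers $E^*_{n,m}(\Lambda_\ell)/(1+\eta)$ are the levels of the box $D_{1+\eta}\Lambda_\ell$, whose volume is $(1+\eta)^\kappa(1+2\eta)^d\ell^\kappa$. Fatou's lemma for dominated sums, with (\ref{loc},\ref{levels}), gives
\be \limsup_{\beta\to\infty}P^+_\beta(\alpha)\le(1+\eta)^\kappa(1+2\eta)^d\,F(\alpha+\eta)\ .\ee
Being convex and finite near $\alpha$, the function $F$ is continuous there. We let $\eta\to0$ and compare with (\ref{lower}). This proves the pressure law in cases (a) and (b). Case (c) is completed in section~\ref{sec.Const}.

\subsection{Energy, entropy and density}

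We return to the original units. At fixed $\alpha$ and fixed volume, $\ln Z$ is a convex function of $\beta$, and $U=-\partial_\beta\ln Z$. For $t>1$,
\be \frac{\ln Z(\beta)-\ln Z(t\beta)}{(t-1)\beta}\le U\le\frac{\ln Z(\beta/t)-\ln Z(\beta)}{(1-1/t)\beta}\ .\ee
Since $\ln Z/|\Lambda|\simeq F\beta^{-\kappa}$, all limit points of $u/T^{\kappa+1}$ lie between $F(1-t^{-\kappa})/(t-1)$ and $F(t^\kappa-1)/(1-1/t)$. Both tend to $\kappa F$ as $t\to1$, which proves the second half of (\ref{main}).

At $\mu=0$ the entropy density is then $(u+p)/T\simeq(\kappa+1)F(0)T^\kappa$. In cases (a) and (b), convexity in $\alpha$ shows in the same way that the limit points of $\langle N\rangle/(|\Lambda|T^\kappa)$ lie between the left and right derivatives of $F$.

\section{Stefan-Boltzmann constant}
\label{sec.Const}

Restricting the wave functions raises the levels. Therefore $F\le F_0$ wherever $F_0$ is defined (Appendix~\ref{AppA}). The question is whether the constraint at coincident points costs anything.

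\subsection{The case $\kappa\ge1$}

Let $\Psi$ be smooth and compactly supported in $\Lambda^n$, and set $\phi_r(y)=\phi(D_{1/r}y)$. By scaling,
\be \|\phi_r\|^2=r^\kappa\|\phi\|^2\ ,\qquad K_0[\phi_r]=r^{\kappa-1}K_0[\phi]\ .\ee
Multiplication by a smooth compactly supported function is bounded in the energy norm, as follows from (\ref{slow}) and Young's inequality. Using this in the variables $x_1$ and $x_2$, we see that $\phi_r(x_1-x_2)\Psi$ stays bounded in this norm as $r\to0$, provided that $\kappa\ge1$. It tends to zero in $L^2$. Thus $\Psi$ is the weak limit of the functions $(1-\phi_r(x_1-x_2))\Psi$, and hence a strong limit of their convex combinations.

We repeat the operation for each pair and then (anti)symmetrize. This shows that $\overline{\mathcal D}_n(\Lambda)$ contains all smooth compactly supported wave functions. So $Z_*$ is the ideal partition function, and $F=F_0$ by Appendix~\ref{AppA}.

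In case (c), $v\ge0$ and (\ref{Berezin}) bound $P^+_\beta(0)$ by the integral (\ref{F0}) with $\ep_\beta$ in place of $\ep_0$. This integral tends to $F_0(0)$ by dominated convergence. Together with (\ref{lower}), this settles case (c).

Spinless fermions remain ideal over a wider range. Their wave functions already vanish at coincident points, a property preserved by the cutoffs. We can write $\Psi=\sum_j(x_1-x_2)_j\Psi_j$ with smooth compactly supported $\Psi_j$, and $K_0[y_j\phi_r]\propto r^{\kappa+2/\nu_j-1}$. The same argument then gives $F=F_0$ whenever
\be \kappa+2/\max_j\nu_j\ge1\ . \label{spinless}\ee

\subsection{The case $\kappa<1$}

For bosons, $F_0'(\alpha)=B\,\Gamma(\kappa+1)\Li_\kappa(e^\alpha)$ diverges as $\alpha\to0^-$. On the other hand, $F$ is convex and finite on the whole real line, so its slopes near $0$ are bounded. If $F(0)$ were equal to $F_0(0)$, the inequality $F\le F_0$ would give
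\be \frac{F(0)-F(-\delta)}{\delta}\ge\frac{F_0(0)-F_0(-\delta)}{\delta}\to\infty\qquad(\delta\to0^+)\ ,\ee
which is a contradiction. Hence $F(0)<F_0(0)$, and the proof of the main result is complete.

An arbitrarily weak repulsion thus changes the constant by a finite amount, and all repulsions change it by the same amount. The density at $\mu=0$, which is infinite for the ideal gas, becomes of order $T^\kappa$. Indeed both one-sided derivatives of $F$ at $0$ are finite, and they are positive because $F(0)>0=F(-\infty)$.

\subsection{One dimension}

Take $d=1$ and $\ep_0\propto k^\nu$ with $\nu$ an even integer, so that $K_0$ is local. A function of $\mathcal D_n$ is determined by its $q^n$ components on the sector $x_1<\dots<x_n$. These components are arbitrary, and different sectors are not coupled. Therefore $F$ is the same for bosons and fermions, and it depends on $\alpha$ and $q$ only through $qe^\alpha$.

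For $\nu=2$, condition (\ref{spinless}) holds. We recover Girardeau's fermionization~\cite{Girardeau}, for every potential in our class:
\be p\simeq-\Li_{3/2}(-qe^\alpha)\,T/\lambda_{dB}\ ,\ee
where $\lambda_{dB}$ is the thermal de Broglie wavelength. For $q=1$ and $\mu=0$, this is $1-2^{-1/2}$ times the ideal Bose pressure.

This example also shows that, unlike the exponent, the constant is no longer fixed by the density of states. A gas with $q>1$ components has the same density of states as a one-component gas whose mass is $q^2$ times larger. Their pressures at $\mu=0$ are nevertheless different, since $\ln(1+qx)<q\ln(1+x)$ for $x>0$.

\section{Binding and long-range potentials}
\label{sec.Long}

Neither assumption on $v$ can simply be dropped. Suppose first that $v$ has finite range and that (\ref{nobind}) fails even for $\theta=1$. Then some cluster has negative energy, and a slowly varying cutoff gives it a compact support. A periodic array of well separated clusters shows that the pressure at $\mu=0$ stays above a positive constant as $T\to0$. Only the threshold value $\theta=1$ is left undecided.

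Consider next a repulsive tail, with $\kappa<1$ and $\mu=0$. Let $f$ be positive and nonincreasing. Suppose that $v(x)\ge c\,f([x])$ everywhere, and that $v(x)\le Cf([x])$ outside a bounded set. The ideal gas still gives $p\le CT^{\kappa+1}$, and we claim that
\be \liminf_{T\to0}\,p/T^{\kappa+1}>0\ \Longleftrightarrow\ Rf(R)\ \text{is bounded as }R\to\infty\ . \label{iff}\ee

$\bullet$ If $Rf(R)$ is bounded, the integral in (\ref{trial}) stays bounded. Use the trial state in which each box is empty with probability $1-s$, and otherwise contains one particle in a fixed smooth orbital. The entropy per box is at least $s\ln(1/s)$, and the energy is at most $Cs$. The difference is positive for small $s$.
\medskip

$\bullet$ If not, we use (\ref{loc}), whose proof did not involve (\ref{tail}). Let $R_0$ bound $[x-x']$ in the cell. There $v_\beta\ge c\beta f(\beta R_0)$, and this lower bound $M_\beta$ diverges along a sequence of $\beta$. By (\ref{Berezin}), the $n$-particle term of $Z'_\beta$ is at most $(C\ell^\kappa)^ne^{-M_\beta n(n-1)/4}$, with $C$ independent of $\ell$. Only $n=0$ and $n=1$ survive, so $\liminf_\beta P^+_\beta\le\ell^{-\kappa}\ln(1+C\ell^\kappa)$. This tends to zero as $\ell\to\infty$.
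\medskip

For a tail $[x]^{-\sigma}$ and $\kappa<1$, the exponent of the law therefore survives exactly when $\sigma\ge1$. The universal constant is guaranteed when $\sigma>1$.

\section{Conclusion}

The generalized Stefan-Boltzmann law is not a peculiarity of free particles. At zero chemical potential and low temperature, a short-range repulsion of any strength preserves both the exponent $\kappa+1$ and the relation $u=\kappa p$. The same number $\kappa$ decides whether the prefactor of a Bose gas is modified. When it is, the new value is that of impenetrable points, Eq.~(\ref{F}). Table~\ref{tableau} lists some examples.

Several questions remain. We have no closed form for $F$ when $\kappa<1$, apart from the cases of section~\ref{sec.Const}, and no rate of convergence. For fermions we gave only sufficient conditions for $F=F_0$. Attractive wells are not covered for bosons with $\kappa\ge1$ at exactly $\mu=0$. The hypothesis of Ref.~\cite{SSS} also concerns correlation functions, which we have not studied. Finally, we have not treated the trapped gases and the compensated Fermi gases of Ref.~\cite{Montambaux}. The latter have a filled band as their ground state and require other methods.

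\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|l|c|l|}
\hline
$\kappa$ & spectrum & $u(T)$ & constant $F(0)$\\
\hline\hline
$3$ & $|k|$ ($d=3$) & $T^4$ & ideal\\
$5/2$ & $|k_x|+|k_y|+k_z^2$ & $T^{7/2}$ & ideal\\
$2$ & $|k|$ ($d=2$), \ $|k_x|+k_y^2+k_z^2$ & $T^3$ & ideal\\
$3/2$ & $k^2$ ($d=3$), \ $(k_x^4+k_y^2)^{1/2}$ & $T^{5/2}$ & ideal\\
$1$ & $k^2$ ($d=2$) & $T^2$ & ideal\\
\hline
$3/4$ & $k^4$ ($d=3$), \ $k_x^2+k_y^4$ & $T^{7/4}$ & smaller, universal\\
$1/2$ & $k^4$ ($d=2$) & $T^{3/2}$ & smaller, universal\\
$1/2$ & $k^2$ ($d=1$) & $T^{3/2}$ & $(1-2^{-1/2})\times$ ideal\\
$1/4$ & $k^4$ ($d=1$) & $T^{5/4}$ & smaller, universal\\
\hline
\end{tabular}
\end{center}
\caption{Low temperature behavior of spinless bosons at $\mu=0$ with an arbitrary short-range repulsion. In every line $u\simeq\kappa p$. ``Universal'' means independent of the potential.}
\label{tableau}
\end{table}

\appendix

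\section{Ideal gas in a box}
\label{AppA}

We recall the Berezin-Lieb bounds~\cite{Berezin}. Let $h$ be the one-particle energy in $\Lambda$ for a dispersion $\ep$, and let $f\ge0$ be convex. The eigenfunctions $\psi_m$ are orthonormal and supported in $\Lambda$, so Bessel's inequality gives $\sum_m|\hat\psi_m(k)|^2\le q|\Lambda|/(2\pi)^d$. By Jensen's inequality,
\be \Tr f(h)\le\sum_m\int f(\ep(k))\,|\hat\psi_m(k)|^2dk\le q|\Lambda|\int\frac{dk}{(2\pi)^d}\,f(\ep(k))\ . \label{Berezin}\ee

Conversely, take $\ep=\ep_0$ and a smooth $\chi$ compactly supported in $\Lambda$, with $0\le\chi\le1$. Put $e_k(x)=\chi(x)e^{ikx}$. Using Jensen's inequality again,
\be \Tr f(h)\ge q\int\frac{dk}{(2\pi)^d}\langle e_k,f(h)e_k\rangle\ge q\|\chi\|^2\int\frac{dk}{(2\pi)^d}\,f\!\left(\frac{K_0[e_k]}{\|\chi\|^2}\right) . \ee
When $\Lambda$ and $\chi$ are dilated, the argument of $f$ tends to $\ep_0(k)$. The ratio $\|\chi\|^2/|\Lambda|$ can be chosen arbitrarily close to $1$. With $f(E)=\mp\ln(1\mp e^{\alpha-E})$, the trace is the logarithm of the ideal partition function. Fatou's lemma and (\ref{Berezin}) then show that the supremum of $\Tr f(h)/|\Lambda|$ over boxes is $F_0(\alpha)$.

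\section{Short-distance inequalities}
\label{AppB}

By assumption, there is a bounded set $A=-A$ of positive measure on which $v_+$ is at least some $c>0$.

\subsection{Removal of close encounters}

We start with one particle. Write $\psi=\psi_<+\psi_>$, where $\psi_<$ contains the momenta with $\ep_0(k)\le1$. Let $s$ be an integer with $2s\ge\max_j\nu_j$. Then $|k|^{2s}\le C\ep_0(k)$ for these momenta, and $\ep_0(k)\le C(1+|k|^{2s})$ for all $k$. In particular
\be \|\psi_>\|^2+K_0[\psi_>]+\|\nabla^s\psi_<\|^2\le CK_0[\psi]\ . \label{split}\ee
Let $\mathcal B$ be a ball containing $A$ and the support of $\phi$. No nonzero polynomial vanishes on $A$, so Poincar\'e's inequality holds in the form
\be \|\psi_<\|_{H^s(\mathcal B)}\le C\big(\|\nabla^s\psi_<\|_{L^2(\mathcal B)}+\|\psi_<\|_{L^2(A)}\big)\ . \label{Poincare}\ee
Now $K_0[\phi\psi_>]\le C(\|\psi_>\|^2+K_0[\psi_>])$ and $K_0[\phi\psi_<]\le C\|\psi_<\|^2_{H^s(\mathcal B)}$. Since $\|\psi_<\|_{L^2(A)}\le\|\psi\|_{L^2(A)}+\|\psi_>\|$, we conclude that
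\be K_0[\phi\psi]\le C\Big(K_0[\psi]+\int v_+|\psi|^2\Big)\ . \label{one}\ee

Consider $n$ particles at $\beta=1$, and multiply $\Psi$ by $1-\phi(x_1-x_2)$. The kinetic energies of particles $1$ and $2$ are controlled by (\ref{one}), applied with the other variables fixed. The other kinetic energies and $W_+$ can only decrease. Hence $K_0+W_+$ is multiplied by at most a constant. Repeating this for all pairs proves (\ref{cut}) at $\beta=1$. The dilation $D_\beta$ multiplies both sides by the same factor, which gives (\ref{cut}) for all $\beta$.

\subsection{Exclusion for $\kappa<1$}

Inequality (\ref{excl}) is a local exclusion bound in the spirit of~\cite{LLN}, here for a soft potential. The Schwarz inequality in momentum space gives
\begin{align}
|\psi(x+y)-\psi(x)|^2&\le\omega(y)\big(\|\psi\|^2+K_0[\psi]\big)\ ,\nonumber\\
\omega(y)&=\int\frac{dk}{(2\pi)^d}\frac{|e^{iky}-1|^2}{1+\ep_0(k)}\ .
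\end{align}
The integral of $1/(1+\ep_0)$ converges precisely when $\kappa<1$, and then $\omega(y)\to0$ as $y\to0$. Let $\omega_r$ be the supremum of $\omega(y-y')$ for $[y],[y']\le r$, with $r\le1$.

For large $\beta$, the set $D_{1/\beta}A$ lies in $\{[y]\le r\}$. Its volume is $\beta^{-\kappa}|A|$, and $v_{+,\beta}\ge c\beta$ on it. We compare $\psi(y)$ with $\psi(y')$ and average over $y'$ in this set. We find
\be r^{-\kappa}\int_{[y]\le r}|\psi|^2\le C\beta^{\kappa-1}\int v_{+,\beta}|\psi|^2+C\omega_r\big(\|\psi\|^2+K_0[\psi]\big)\ .\ee
Let $\Psi$ be a normalized wave function in the cell, and let $N_r$ be the number of ordered pairs with $[x_i-x_j]\le r$. We apply the last inequality in the variable $x_i$, with the origin at $x_j$, and sum over the pairs:
\be r^{-\kappa}\langle N_r\rangle\le C\beta^{\kappa-1}W_+[\Psi]+C\omega_r\,n\big(n+K_0[\Psi]\big)\ . \ee

The cell can be covered by at most $Jr^{-\kappa}$ boxes of sides $r^{1/\nu_j}$, with $J$ independent of $r$. Counting the pairs which share a box gives $N_r\ge n^2r^\kappa/J-n$. We divide by $n\ge1$ and take $r$ so small that $C\omega_r\le1/(2J)$. This yields
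\be n\le2Jr^{-\kappa}+2JC\,(\beta^{\kappa-1}+\omega_r)\big(K_0[\Psi]+W_+[\Psi]\big)\ .\ee
Choosing first $r$ small and then $\beta$ large proves (\ref{excl}).

\subsection{Hard core with a shallow well}

Suppose that $v=+\infty$ for $|x|<a$, and that $v_-\le v_0$ vanishes for $|x|>a'$, with $a'>a$. Let $\Psi$ have finite energy, and fix all the particles but one. We may suppose that the fixed particles are at mutual distances at least $a$, since otherwise $\Psi$ vanishes. The balls $\mathcal B_j$ of radius $a'$ around them then have a bounded overlap.

The wave function $\psi$ of the remaining particle vanishes in each core, where therefore $\psi_<=-\psi_>$. We apply (\ref{Poincare}) in each $\mathcal B_j$, with the core as the set $A$, and sum using (\ref{split}). This gives $\sum_j\int_{\mathcal B_j}|\psi|^2\le CK_0[\psi]$. Hence $W_-\le Cv_0K$ for all $n$, and (\ref{nobind}) holds when $v_0$ is small enough.

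\end{document}
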